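# The exact threshold for local boundedness of parabolic equations with supercritical drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qi S. Zhang proved that weak solutions of $\partial_tu-\Delta u+b\cdot\nabla u=0$ are locally bounded if $\operatorname{div}b\le0$ and $|b|\log^2(1+|b|)$ is form bounded. We find the optimal form of this theorem. If $n\ge3$ and $\Phi(s)/s$ is nondecreasing, then form boundedness of $\Phi(|b|)$ guarantees local boundedness if and only if $\int^\infty ds/\Phi(s)<\infty$. We also find the sharp power of the logarithm on the two borderlines of the mixed-norm Lebesgue theory. In particular, we construct the borderline counterexamples conjectured by Albritton and Dong.

## 1. Introduction and results

We consider
$$\partial_tu-\operatorname{div}(A\nabla u)+b\cdot\nabla u=0 \tag{1}$$
in an open subset of $\mathbb R^n\times\mathbb R$, $n\ge2$. Throughout, the matrix $A(x,t)$ is measurable, bounded and uniformly elliptic, and
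$$b\in L^2_{\rm loc},\qquad \operatorname{div}b\le0\ \text{ in distributions.}$$
A *weak solution* satisfies $u,\nabla u\in L^2_{\rm loc}$ and (1) in distributions. A *weak subsolution* is defined in the same way, with $\le$ in (1). A function $U\ge0$ is *form bounded* if
$$\iint U\phi^2\le k\iint|\nabla\phi|^2$$
for some $k$ and all test functions $\phi(x,t)$.

We write $K_R=\{|x|_\infty<R\}$, $Q_R=K_R\times(-R^2,0)$ and $1/q+1/q'=1$. In the norm of $L^p_xL^q_t$, the integration in time is done first.

### Previous results

**Form bounds.** For $A=I$, Q. S. Zhang proved local boundedness when $\operatorname{div}b=0$ and $|b|^m$ is form bounded for some $m>1$ [Z1]. He then proved it when $\operatorname{div}b\le0$ and $|b|\log^2(1+|b|)$ is form bounded [Z2, Theorem 1.1].

**Lebesgue spaces.** A local $L^\infty$ estimate holds for $b\in L^q_tL^p_x$ with $2/q+n/p<2$, by Nazarov and Ural'tseva [NU]. It also holds for $b\in L^p_xL^q_t$ with $3/q+(n-1)/p<2$ and $p\le q$, by X. Zhang [XZ]. Albritton and Dong [AD] derive both from one form condition whose constants grow polynomially.

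**Counterexamples.** Albritton and Dong [AD, Theorems 1.1 and 1.2] construct unbounded solutions in $L^\infty_tL^1_x$ for divergence-free drifts in $L^q_tL^p_x$ with $2/q+n/p=2$, $q>1$. They do the same in $L^p_xL^q_t$ with $3/q+(n-1)/p>2$. On the segment $3/q+(n-1)/p=2$, $p\le q$, they have counterexamples only at the endpoints, and they conjecture that local boundedness also fails in between.

For $n\ge3$, their example in $L^\infty_tL^{n/2}_x$ shows that a form bound on $|b|$ itself gives no local $L^\infty$ estimate. So the threshold in Zhang's theorem was known to lie between $|b|$ and $|b|\log^2|b|$.

### New results

Call a drift $b$ **bad** if it is divergence free, compactly supported and in $L^2(\mathbb R^{n+1})$, and if (1) with $A=I$ has a weak solution $u\ge0$ in $K_1\times(-1,1)$ such that
$$u\in L^\infty_tL^2_x,\qquad \nabla u\in L^2,\qquad \operatorname*{ess\,sup}_{Q_R}u=\infty\quad\text{for all }0<R\le1 .$$

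**Theorem 1.** *Let $n\ge3$. Let $L:(0,\infty)\to(0,\infty)$ be nondecreasing, and put $\Phi(s)=sL(s)$, $\Phi(0)=0$.*

*(a) If $\int_1^\infty ds/\Phi(s)<\infty$ and $\Phi(|b|)$ is form bounded, then all weak solutions of (1) are locally bounded.*

*(b) If $\int_1^\infty ds/\Phi(s)=\infty$, then for every $k>0$ there is a bad drift $b$ with*
$$\int\Phi(|b(x,t)|)\,\phi^2\,dx\le k\int|\nabla\phi|^2\,dx\qquad\text{for all }t\text{ and all }\phi\in C_c^\infty(\mathbb R^n).$$

For example, the growth $s\log s\,(\log\log s)^{1+\varepsilon}$ is sufficient. The growths $s\log s$ and $s\log s\,\log\log s$ are not, however small the form bound is.

Part (a) follows from a more general criterion. Call $\kappa:[1,\infty)\to[0,\infty)$ a *Dini function* if it is nonincreasing and $\int_1^\infty\kappa(s)\,ds/s<\infty$.

**Theorem 2.** *Let $n\ge2$ and $b\in L^2(Q_2)$. Suppose there are a Dini function $\kappa$ and $0\le g\in L^1(-4,0)$ such that*
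$$\int|b|\phi^2\,dx\le\kappa(s)\int|\nabla\phi|^2\,dx+(s+g(t))\int\phi^2\,dx \tag{2}$$
*for a.e. $t$, all $s\ge1$ and all $\phi\in H^1_0(K_2)$. Then, for $0<r\le2$, every weak subsolution with $u,\nabla u\in L^2(Q_2)$ satisfies*
$$\operatorname*{ess\,sup}_{Q_1}u\le C\|u_+\|_{L^r(Q_2)}. \tag{3}$$
*The constant depends only on $n,r,\kappa,g$ and the ellipticity constants.*

For $n\ge3$, no positive nonincreasing $\kappa$ that fails the Dini condition can be allowed here. To see this, apply Theorem 1(b) with $k=1$ and $L(s)=1/\kappa(\max(s,1))$.

Next consider the borderline spaces, with $1\le p<\infty$ and $1<q\le\infty$:
$$\text{(I)}\quad L^q_tL^p_x,\quad \frac2q+\frac np=2;\qquad\qquad \text{(II)}\quad L^p_xL^q_t,\quad \frac3q+\frac{n-1}p=2,\quad p\le q .$$

**Theorem 3.** *Let $n\ge2$.*

*(a) Let $(p,q)\ne(1,\infty)$. Let $L$ be positive and nondecreasing, with $\int_1^\infty L(s)^{-q'}ds/s<\infty$. If $b\in L^2(Q_2)$ and $|b|L(|b|)$ belongs to the space (I) or (II) on $Q_2$, then (3) holds. The constant depends on $b$ only through the norm of $|b|L(|b|)$.*

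*(b) There is a single bad drift $b$ such that $|b|\log^{1/q'}(e+|b|)$ belongs to every one of the spaces (I) and (II).*

Thus, for $(p,q)\neq(1,\infty)$, membership of $|b|\log^\gamma(e+|b|)$ in a borderline space guarantees local boundedness exactly when $\gamma>1-1/q$. For instance, the condition
$$\iint|b|^{(n+2)/2}\log^{\lambda}(e+|b|)<\infty$$
is sufficient exactly when $\lambda>n/2$. Part (b) proves the conjecture of [AD], with a solution of finite energy. In Theorem 3 we claim sharpness only among powers of the logarithm.

The hypotheses of Theorems 2 and 3(a) keep their form under translation and parabolic rescaling. Applied to $\pm u$, they therefore give local boundedness in any open set.

### Methods and credit

The positive results use De Giorgi's iteration, arranged so that the energies decay only geometrically. The outward iteration in Steps 2 and 3 below is a standard device; see [KV] for its use with form-bounded drifts. The use of good slices for (II) follows [Ko, BS, XZ, AD].

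The idea of dragging a concentration into the domain inside a moving ball, and of gluing many such events, is from [AD]. We use it in probabilistic form for Theorem 3(b). A single ball does not reach the threshold of Theorem 1, because it must be larger than the diffusive scale by an iterated logarithm. The main new tool is Lemma 6, which uses shear flows to confine a diffusing particle to a sparse family of cubes of fixed size.

## 2. An iteration with geometric decay

Let $Q=K_1\times(-T,0)$ with $T\le1$. Let $V$ be the space with norm
$$\|\phi\|_V^2=\operatorname*{ess\,sup}_t\int\phi^2\,dx+\iint|\nabla\phi|^2 .$$

**Proposition 4.** *Let $u$ be a weak subsolution with $u,\nabla u,b\in L^2(Q)$. Let $\rho\in C(\overline Q)$ satisfy $|\nabla\rho|\le1$ and $|\partial_t\rho|\le h(t)$ with $h\in L^1$, and let $\rho\le0$ on the parabolic boundary. Suppose there are $\alpha\in(0,1]$, a constant $C_*$ and a Dini function $\kappa$ such that*
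$$\iint_{t<\tau}(\partial_t\rho+b\cdot\nabla\rho)\phi^2\le\kappa(s)^\alpha\delta^{1-\alpha}\|\phi\|_V^2+C_*s\|\phi\|_2^2 \tag{4}$$
*for all $s\ge1$, $a,\delta>0$, $\tau\in(-T,0)$, and all $\phi\in V$ that vanish outside $\{a<\rho<a+\delta\}$ and satisfy $|b|\phi^2\in L^1$. Then, for $\sigma>0$ and $0<r\le2$,*
$$\operatorname*{ess\,sup}_{\{\rho>6\sigma\}}u\le C\|u_+\|_{L^r(Q)},$$
*where $C$ depends only on $n,r,\sigma,\alpha,\kappa,C_*$ and the ellipticity constants.*

*Proof.* Let $\|w\|_{p,a}$ denote the $L^p$ norm on $\{\rho>a\}$, and put
$$S(w;a)=\operatorname*{ess\,sup}_t\int_{\rho>a}w^2\,dx,\qquad D(w;a)=\|\nabla w\|_{2,a}^2,\qquad E=S+D .$$
Let $m=2+4/n$, and define $\mu\in(0,1]$ by $\frac12=\frac{1-\mu}m+\frac\mu r$. Fix $\theta>1$ with
$$\theta^8\le2^{2/n},\qquad \theta^{4/\mu}<2 .$$

**Step 1: the energy inequality.** Let $k\ge0$, $M>0$ and $w=(u-k)_+$. Put
$$F(z)=\int_0^{(z-k)_+}\min(y,M)\,dy,\qquad v=\sqrt{2F(u)} .$$
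Then $v\le w$, $v^2\le2Mw$ and $|\nabla v|\le|\nabla w|$. Also $v\uparrow w$ as $M\to\infty$.

Mollify the differential inequality in $(x,t)$ and multiply by $F'(u_\varepsilon)\zeta$, where $0\le\zeta\in C_c^\infty(Q)$. Along a subsequence, these multipliers converge boundedly a.e. and weakly in $L^2_tH^1_x$. The mollifications of $A\nabla u$ and $b\cdot\nabla u$ converge strongly in $L^2_{\rm loc}$ and $L^1_{\rm loc}$ respectively. So we can pass to the limit.

The function $F(u)\zeta$ is nonnegative, compactly supported and in $L^2_tH^1_x$. Since $b\in L^2$ and $\operatorname{div}b\le0$, we have $\iint b\cdot\nabla(F(u)\zeta)\ge0$. Hence
$$\iint A\nabla w\cdot\nabla\big((w\wedge M)\zeta\big)\le\frac12\iint v^2(\partial_t\zeta+b\cdot\nabla\zeta).$$
Now let $\zeta\ge0$ be smooth and vanish near the parabolic boundary. Cutting off in time gives, for a.e. $\tau$,
$$\frac12\int (v^2\zeta)(x,\tau)\,dx+\iint_{t<\tau}A\nabla w\cdot\nabla\big((w\wedge M)\zeta\big)\le\frac12\iint_{t<\tau}v^2(\partial_t\zeta+b\cdot\nabla\zeta). \tag{5}$$
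Since $|b|v^2\in L^1$, it follows that $S(v;a)<\infty$ for every $a>0$. By mollifying $\zeta$, both inequalities then extend to continuous $\zeta$ with $\nabla\zeta\in L^\infty$ and $\partial_t\zeta\in L^1_tL^\infty_x$ that are supported in $\{\rho\ge a\}$.

Choose $\psi\in C_c^\infty(0,1)$ with $\int\psi^2=1$, and let $\chi(z)=\int_{-\infty}^z\psi^2$. Take
$$\zeta=\chi\Big(\frac{\rho-a}\delta\Big),\qquad \phi=\psi\Big(\frac{\rho-a}\delta\Big)v .$$
The right side of (5) is then $1/(2\delta)$ times the left side of (4). Moreover,
$$\|\phi\|_V^2\le C\big(S(v;a)+D(w;a)+\delta^{-2}\|w\|_{2,a}^2\big).$$
If $0<\epsilon<1$ and $(\kappa(s)/\delta)^\alpha\le\epsilon$, ellipticity and Young's inequality give
$$S(v;a+\delta)+D(w\wedge M;a+\delta)\le C\epsilon\big(S(v;a)+D(w;a)\big)+C\Big(\frac1{\epsilon\delta^2}+\frac s\delta\Big)\|w\|_{2,a}^2 .$$

Fix $\epsilon$ with $C\epsilon\le1/4$. For $j\ge0$ take
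$$s=\theta^{j+j_0},\qquad \delta=\delta_j:=\epsilon^{-1/\alpha}\kappa(\theta^{j+j_0})+\theta^{-j-j_0}.$$
The Dini condition says that $\sum_j\kappa(\theta^j)<\infty$. We can therefore fix $j_0$ so that $\sum_j\delta_j\le\sigma$. We obtain
$$S(v;a+\delta_j)+D(w\wedge M;a+\delta_j)\le\tfrac14\big(S(v;a)+D(w;a)\big)+C\theta^{2j}\|w\|_{2,a}^2 . \tag{6}$$

**Step 2: finiteness of the energy.** Let $a_0=2\sigma$ and $a_{j+1}=a_j-\delta_j\ge\sigma$. By (6),
$$S(v;a_j)\le\tfrac14S(v;a_{j+1})+C\theta^{2j}\big(\|u\|_2^2+\|\nabla u\|_2^2\big).$$
Since $S(v;\sigma)<\infty$ and $\theta^2<4$, iteration bounds $S(v;2\sigma)$ independently of $M$. Thus $E(w;2\sigma)<\infty$. Letting $M\to\infty$ in (6) gives, for $a\ge2\sigma$,
$$E(w;a+\delta_j)\le\tfrac14E(w;a)+C\theta^{2j}\|w\|_{2,a}^2. \tag{7}$$
The parabolic Sobolev inequality $\|\zeta w\|_m\le C\|\zeta w\|_V$, with $\zeta$ as above, gives
$$\|w\|_{m,a+\delta_j}^2\le C\theta^{2j}E(w;a). \tag{8}$$

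**Step 3: the energy is controlled by the $L^r$ norm.** Let $a_0=4\sigma$, $a_{j+1}=a_j-2\delta_j\ge2\sigma$ and $Z_j=E(u_+;a_j)$. Use (7), interpolation between $L^m$ and $L^r$, and (8):
$$Z_j\le\tfrac14Z_{j+1}+C\theta^{4j}Z_{j+1}^{1-\mu}\|u_+\|_r^{2\mu}\le\tfrac12Z_{j+1}+C\theta^{4j/\mu}\|u_+\|_r^2 .$$
The $Z_j$ are bounded and $\theta^{4/\mu}<2$. Hence $E(u_+;4\sigma)\le C\|u_+\|_r^2$.

**Step 4: boundedness.** We may assume $u_+\not\equiv0$. Let $a_0=4\sigma$ and $a_{j+1}=a_j+2\delta_j\le6\sigma$. For $k>0$ put
$$k_j=k(1-\theta^{-j}),\qquad w_j=(u-k_j)_+,\qquad Y_j=k^{-2}E(w_j;a_j).$$
We have $w_{j+1}^2\le(k_{j+1}-k_j)^{-4/n}w_j^m$. Apply (7) to $w_{j+1}$ with $a=a_j+\delta_j$, and (8) to $w_j$ with $a=a_j$. This gives
$$Y_{j+1}\le\tfrac14Y_j+C\theta^{(4+8/n)j}Y_j^{1+2/n}\le Y_j\Big(\tfrac14+C(2^jY_j)^{2/n}\Big).$$
By Step 3, the choice $k=C'\|u_+\|_r$ with $C'$ large ensures $CY_0^{2/n}\le1/4$. Induction then gives $Y_j\le2^{-j}Y_0$. So $u\le k$ a.e. on $\{\rho>6\sigma\}$. ∎

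## 3. The sufficient conditions

To prove (3), it suffices to bound $u$ in a backward cylinder of fixed size at each point of $\overline{Q_1}$. We translate that point to the origin.

### Proof of Theorem 2

Choose $T\le1$ so that $\int_Ig\le1/4$ on every interval $I$ of length $T$. Put
$$\rho(x,t)=\frac34-|x|+\frac tT-\int_{-T}^tg .$$
Then $\rho<0$ on the parabolic boundary of $Q$, and $\rho>1/4$ on $\{|x|<1/8,\ t>-T/8\}$. Also
$$\partial_t\rho+b\cdot\nabla\rho\le T^{-1}+|b|-g .$$
So (2) gives (4) with $\alpha=1$ and $C_*=1+1/T$, and Proposition 4 applies. ∎

### Proof of Theorem 1(a)

Test the form bound with products $\phi_1(x)\phi_2(t)$, where $\phi_1$ runs over a countable dense family. By Fatou's lemma, for a.e. $t$ we get $\int\Phi(|b|)\phi^2\,dx\le k\int|\nabla\phi|^2\,dx$ for all compactly supported $\phi\in H^1$. Since
$$|b|\le s+\frac{|b|L(|b|)}{L(s)}, \tag{9}$$
condition (2) holds with $g=0$ and the Dini function $\kappa=k/L$. ∎

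### Proof of Theorem 3(a)

Put $f=|b|L(|b|)$. We use the Gagliardo–Nirenberg inequality in $\mathbb R^d$:
$$\|\phi\|_{2p'}^2\le C\|\nabla\phi\|_2^{2\vartheta}\|\phi\|_2^{2-2\vartheta},\qquad\vartheta=\frac d{2p}\le1,\quad p\ge1,\quad(d,p)\ne(2,1). \tag{10}$$

**Case (I).** Take $d=n$, so that $\vartheta=1/q'$. By (9), (10), and the inequalities of Hölder and Young,
$$\int|b|\phi^2\le s\|\phi\|_2^2+\frac{C\|f(t)\|_p}{L(s)}\|\nabla\phi\|_2^{2/q'}\|\phi\|_2^{2/q}\le L(s)^{-q'}\|\nabla\phi\|_2^2+\big(s+C\|f(t)\|_p^q\big)\|\phi\|_2^2$$
when $q<\infty$. Using Young's inequality with a weight, we may instead take
$$\kappa=C'L^{-q'},\qquad g(t)=c\,\|f(t)\|_p^q,\qquad \int g\le\tfrac14,$$
with $c$ and $C'$ depending on $b$ only through the norm of $f$. For $q=\infty$, the first inequality gives (2) with $g=0$ and $\kappa=C'/L$. In both cases the proof of Theorem 2 applies with $T=1$.

**Case (II).** Take $T=1$, extend $f$ by zero outside $Q$, and let $N=\|f\|_{L^p_xL^q_t}$. On a hyperplane $\{x_i=z\}$, denote the remaining coordinates by $y$. The function
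$$\omega(z)=\sum_{i=1}^n\sum_\pm\big\|f|_{x_i=\pm z}\big\|^p_{L^p_yL^q_t}$$
satisfies $\int_0^1\omega=nN^p$. So $G=\{z\in(0,1):\omega(z)\le4nN^p\}$ has measure at least $3/4$. Since $p\le q$, Minkowski's inequality gives
$$\big\|f|_{x_i=\pm z}\big\|_{L^q_tL^p_y}\le CN\qquad(z\in G).$$

Put
$$\varrho(z)=|G\cap(z,1)|,\qquad \rho(x,t)=\min\{\varrho(|x|_\infty),\,1+t\}.$$
Then $\rho$ vanishes on the parabolic boundary, and $\rho\ge1/4$ on $Q_{1/2}$. The set $\Sigma=\{z\in G:a<\varrho(z)<a+\delta\}$ has measure at most $\delta$. Almost everywhere on $\{a<\rho<a+\delta\}$, either $\nabla\rho=0$ or $|x|_\infty\in\Sigma$. By (9), the left side of (4) is at most
$$2s\|\phi\|_2^2+\frac1{L(s)}\sum_{i=1}^n\iint_{|x_i|\in\Sigma}f\phi^2 .$$

Fix $i$ and write $z=x_i$, $U(z,t)=\int\phi^2dy$ and $P(z,t)=\int|\nabla\phi|^2dy$. We have
$$\sup_zU(z,t)\le2\|\phi(t)\|_2\|\nabla\phi(t)\|_2,$$
and hence $\iint U^3\,dz\,dt\le4\|\phi\|_V^6$. Use (10) with $d=n-1$, so that $\vartheta=1-\frac3{2q}$. Then use Hölder's inequality in $(z,t)$, with $\frac1q+\vartheta+\frac1{2q}=1$:
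$$\begin{aligned}\iint_{|x_i|\in\Sigma}f\phi^2&\le C\iint_{|z|\in\Sigma}\|f(z,\cdot,t)\|_p\,P^\vartheta U^{3/(2q)}\,dz\,dt\\&\le CN\delta^{1/q}\Big(\iint P\Big)^\vartheta\Big(\iint U^3\Big)^{1/(2q)}\le CN\delta^{1/q}\|\phi\|_V^2 .\end{aligned}$$
So (4) holds with $\alpha=1/q'$ and $\kappa=(CN/L)^{q'}$. Apply Proposition 4. ∎

## 4. Carriers and the borderline counterexample

A *flow* on $[0,T]$ is a divergence-free field $\beta$ such that $[0,T]$ splits into finitely many intervals, on each of which $\beta$ agrees with a field in $C_c^\infty(\mathbb R^{n+1})$. Its *diffusion* started at $x$ is the pathwise unique solution of
$$X_t=x+\int_0^t\beta(X_s,s)\,ds+W_t .$$
Here $W$ is Brownian motion with generator $\Delta$. Each of its coordinates satisfies
$$\mathbb P\Big(\sup_{t\le\tau}|W^i_t|\ge\lambda\Big)\le2e^{-\lambda^2/(4\tau)}. \tag{11}$$

An *$\varepsilon$-carrier* is a flow supported in $K_4$, with $T\le\varepsilon$ and $\|\beta\|_{L^2}\le\varepsilon$, whose diffusion started at $0$ satisfies
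$$\mathbb P\big(|X_T-de_1|_\infty\le\varepsilon\big)\ge\tfrac12\qquad\text{for some }d\in[2,3].$$

**Lemma 5.** *For $j\ge1$ let $\beta_j$ be a $4^{-j}$-carrier on $[0,T_j]$, and put $t_j=-2^{-j}$. Define $b(x,t)=-\beta_j(x,t_j-t)$ on the disjoint intervals $[t_j-T_j,t_j]$, and $b=0$ at all other times. Then $b$ is bad.*

*Proof.* Clearly $b$ is divergence free, compactly supported and in $L^2$. Choose a smooth $f_j$ with $0\le f_j\le j$, equal to $j$ on the cube $\{|x-d_je_1|_\infty\le4^{-j}\}$ and supported in the doubled cube. Then $f_j=0$ on $K_1$, and $\sum_j\|f_j\|_2<\infty$.

Let $u_j\ge0$ be the bounded solution of (1), with $A=I$, on $\mathbb R^n\times[t_j-T_j,0)$ with initial value $f_j$. On compact subintervals the drift is a flow. So $u_j$ is continuous and piecewise classical, and the energy identity gives
$$\sup_t\|u_j(t)\|_2+\|\nabla u_j\|_{L^2_{x,t}}\le2\|f_j\|_2 .$$
Since $b\cdot\nabla u_j\in L^1$, the equation shows that $u_j(t)$ has a weak $L^2$ limit as $t\uparrow0$. Continue $u_j$ to $t>0$ by the heat flow of this limit, and set $u_j=0$ for $t<t_j-T_j$. Because $f_j=0$ on $K_1$, the result is a weak solution in $K_1\times(-1,1)$.

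The series $u=\sum_ju_j$ converges in $L^\infty_tL^2_x\cap L^2_tH^1_x$ on this cylinder. As $b\in L^2$, the sum is a weak solution.

Let $X$ be the diffusion of $\beta_j$ started at $0$. By Itô's formula, $u_j(X_s,t_j-s)$ is a martingale on $[0,T_j]$. Hence
$$u_j(0,t_j)=\mathbb E f_j(X_{T_j})\ge j/2 .$$
Since $u\ge u_j$ and $u_j$ is continuous at $(0,t_j)$, the function $u$ is essentially unbounded on every $Q_R$. ∎

For the rest of the paper, fix a divergence-free $H\in C_c^\infty(K_5;\mathbb R^n)$ with $H=e_1$ on $K_4$. For example, take $H=\partial_2(x_2\chi)e_1-\partial_1(x_2\chi)e_2$ with a cutoff function $\chi$. Put $H_0=\sup|H|\ge1$.

### Proof of Theorem 3(b)

For integers $m\ge m_0$, with $m_0$ large, put
$$R_m=4\cdot2^{-m}\sqrt{\log m},\qquad d_m=\frac1{m\log m\,\log\log m},\qquad V_m=4^md_m .$$
Then $R_m\le d_m\le1$, and
$$mV_mR_m^2\le\eta:=\frac{16}{\log\log m_0}.$$
Since $\sum d_m=\infty$, we can choose $m_1$ with $d:=\sum_{m=m_0}^{m_1}d_m\in[2,3]$.

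Run stages $m=m_1,m_1-1,\dots,m_0$ in this order, with stage $m$ lasting time $4^{-m}$. Let $\gamma$ be the continuous path with $\gamma(0)=0$ and $\gamma'=V_me_1$ during stage $m$. During that stage set
$$\beta(x,t)=V_m\,H\Big(\frac{x-\gamma(t)}{R_m}\Big).$$
Stage $m$ ends before time $2\cdot4^{-m}$. By (11), outside an event of probability at most $\sum_{m\ge m_0}2nm^{-2}$, we have $|W_t|_\infty\le R_m$ throughout stage $m$, for every $m$. In that case $X_t=\gamma(t)+W_t$ by pathwise uniqueness, and so $|X_T-de_1|_\infty\le R_{m_0}$.

Let $f=|\beta|\log^{1/q'}(e+|\beta|)$, and let $f_m$ be its restriction to stage $m$. Then $f_m\le CV_mm^{1/q'}$.

In case (I) we have $n/p=2/q'$, so
$$\|f_m(t)\|_p\le CV_mm^{1/q'}R_m^{2/q'}\le CV_m^{1/q}\eta^{1/q'} .$$
Since $\sum4^{-m}V_m\le3$, this gives $\|f\|_{L^q_tL^p_x}\le C\eta^{1/q'}$.

In case (II), the support of $f_m$ sweeps out a tube of volume at most $Cd_mR_m^{n-1}$. Each point lies in the support for a time at most $10R_m/V_m$. Since $\frac{n-1}p+\frac1q=\frac2{q'}$,
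$$\|f_m\|_{L^p_xL^q_t}\le C(d_mR_m^{n-1})^{1/p}\,V_mm^{1/q'}\Big(\frac{R_m}{V_m}\Big)^{1/q}\le Cd_m^{1/p}\eta^{1/q'} .$$
The stages are disjoint in time and $p\le q$, so $\|f\|^p\le\sum_m\|f_m\|^p$ in this norm. Thus $\|f\|_{L^p_xL^q_t}\le C\eta^{1/q'}$.

The case $p=q=(n+2)/2\ge2$ shows that $\|\beta\|_{L^2}\to0$ as $m_0\to\infty$. For each $j$, choose $m_0$ so large that $\beta$ is a $4^{-j}$-carrier and $\eta\le2^{-j}$. This choice does not depend on $(p,q)$. Lemma 5 gives a bad drift, and all the required norms are finite because $\sum_j2^{-j/q'}<\infty$. ∎

## 5. Trapping a diffusion in sparse cubes

The next lemma keeps a diffusion in well-separated cubes of fixed size for most of a long time interval $[0,J]$. All the parameters grow only like $e^{CJ}$. This is what gives the exact threshold in Theorem 1.

**Lemma 6.** *There is $C_0=C_0(n)\ge1$ with the following property. For every sufficiently large $J=2^\ell$ there exist*

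- *a positive integer $N\le e^{C_0J}$ and a flow $v$ on $[0,J]$,*
- *a finite union of intervals $F\subset[0,J]$, with $J\in F$ and $|F|\ge J/2$,*
- *sets $\Lambda(t)\subset100N\,\mathbb Z^n$ for $t\in F$, piecewise constant in $t$, with at most $N$ points each,*

*such that:*

*(i) $v=0$ for $t\in F$, and $|v|\le e^{C_0J}$ everywhere. The spatial support of $v$ and the sets $\Lambda(t)+K_5$ lie in $K_{e^{C_0J}}$.*

*(ii) For each $x$ with $|x|_\infty\le1$, the diffusion of $v$ started at $x$ satisfies*
$$\mathbb P\big(X_t\in\Lambda(t)+K_4\ \text{ for all }t\in F\big)\ge1-2/J .$$

*Proof.* We first keep a Brownian path bounded by making it jump at prescribed times. We then show that $e^{CJ}$ jump patterns suffice with high probability. Finally we realize all these patterns by one deterministic flow.

**Step 1: recentering.** The *check times* are $t_k=k/J$ for $1\le k<J^2$. The *level* $j(k)\in\{0,\dots,\ell\}$ is the least $j\ge0$ with $2^jt_k\in\mathbb Z$. At most $2^jJ$ check times have level $j$. Put
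$$c_j=2-\frac1{j+1}\quad(j\ge0),\qquad \lambda_j=c_j-c_{j-1}=\frac1{j(j+1)}\quad(j\ge1).$$
For each coordinate $i$, define recursively
$$\xi^i_t=x_i+W^i_t-2\sum_{t_k\le t}\sigma_{k,i},\qquad \sigma_{k,i}=\begin{cases}\operatorname{sgn}\xi^i_{t_k-}&\text{if }|\xi^i_{t_k-}|>c_{j(k)},\\0&\text{otherwise.}\end{cases}$$

Let $G_1$ be the event that each $W^i$ has oscillation at most $1$ on each interval $[(k-1)/J,k/J]$, $1\le k\le J^2$. By (11), $\mathbb P(G_1^c)\le2nJ^2e^{-J/16}$. On $G_1$, induction on $k$ gives
$$|\xi^i_t|\le3,\qquad|\xi^i_{t_k}|\le c_{j(k)},\qquad|\xi^i_{t_k}|\le1\ \text{ whenever }\sigma_{k,i}\ne0. \tag{12}$$

**Step 2: counting the patterns.** For an array $\sigma$ with entries in $\{-1,0,1\}$, let
$$\operatorname{cost}(\sigma)=\sum_{k,i}(j(k)+1)|\sigma_{k,i}| .$$
Suppose that $G_1$ holds, $\sigma_{k,i}\ne0$ and $j=j(k)\ge1$. The time $t_k-2^{-j}$ is either $0$ or a check time of lower level. Let $s$ be the latest among this time and the jump times of $\xi^i$ in $(t_k-2^{-j},t_k)$. By (12), $|\xi^i_s|\le c_{j-1}$, whereas $|\xi^i_{t_k-}|>c_j$. There is no jump in $(s,t_k)$. Hence $W^i$ has oscillation greater than $\lambda_j$ on the dyadic interval $[t_k-2^{-j},t_k]$.

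It follows that $\operatorname{cost}(\sigma)\le Z_1+\dots+Z_J$ on $G_1$, where
$$Z_m=n+\sum_{i=1}^n\sum_{j=1}^\ell(j+1)\,\#\big\{\text{dyadic }I\subset[m-1,m]:\ |I|=2^{-j},\ \operatorname{osc}_IW^i>\lambda_j\big\}.$$
The $Z_m$ are independent. By (11) and the triangle inequality in $L^2(\mathbb P)$,
$$\|Z_m\|_{L^2(\mathbb P)}\le n+n\sum_{j\ge1}(j+1)2^j\big(2e^{-2^j\lambda_j^2/16}\big)^{1/2}=:C_1<\infty .$$
By Chebyshev's inequality, the event $G_2=\{\sum_m Z_m\le2C_1J\}$ has probability at least $1-1/J$.

Let $\mathcal A$ be the deterministic set of all arrays of cost at most $2C_1J$. Then
$$\#\mathcal A\le4^{2C_1J}\sum_\sigma4^{-\operatorname{cost}(\sigma)}=4^{2C_1J}\prod_{k,i}\big(1+2\cdot4^{-j(k)-1}\big)\le4^{2C_1J}e^{nJ}.$$
Put $N=\lceil4^{2C_1J}e^{nJ}\rceil$ and $S=100N$.

**Step 3: the positions of the cubes.** Number the pairs $(k,i)$ lexicographically as $\nu=1,2,\dots$. Write $i'=i+1$ for $i<n$, and $n'=1$. We define points $z_\nu(\sigma)\in\mathbb Z^n$ for $\sigma\in\mathcal A$, starting from $z_0=0$.

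Let $\nu=(k,i)$, and let $P_\nu\subset\mathbb Z$ be the set of $i'$-th coordinates of the points $z_{\nu-1}(\sigma)$, $\sigma\in\mathcal A$. The set $P_\nu-P_\nu$ has at most $N(N-1)/2$ positive elements. So there is $a_\nu\in\{1,\dots,N^2\}$ such that neither $a_\nu$ nor $2a_\nu$ belongs to it. The three sets
$$P_\nu-a_\nu,\qquad P_\nu,\qquad P_\nu+a_\nu$$
are then pairwise disjoint. Put
$$z_\nu(\sigma)=z_{\nu-1}(\sigma)+a_\nu\sigma_\nu e_{i'} .$$

**Step 4: the flow.** Let $\eta=J^{-4}$ and $\tau=J^{-9}$. For $\nu=(k,i)$ choose smooth functions $f_\nu,g_\nu:\mathbb R\to[-1,1]$ as follows.

- The function $f_\nu$ is $S$-periodic. It vanishes for $|s|\le c_{j(k)}-\eta$, and equals $\operatorname{sgn}s$ for $c_{j(k)}+\eta\le|s|\le4$.
- For each $\epsilon\in\{-1,0,1\}$, the function $g_\nu$ equals $\epsilon$ within distance $4$ of $S(P_\nu+\epsilon a_\nu)$. This is possible by Step 3.

During $(t_k,t_k+2n\tau)$, perform the operations $\nu=(k,1),\dots,(k,n)$ in turn. Operation $\nu$ consists of two shear flows, each of duration $\tau$:
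$$\text{first}\quad v=\tau^{-1}Sa_\nu f_\nu(x_i)\,e_{i'},\qquad\text{then}\quad v=-2\tau^{-1}g_\nu(x_{i'})\,e_i .$$
The first shear moves the outer slices of each cube to new sites, and the second recenters them there.

Let $F$ be the set of remaining times in $[0,J]$, and set $v=0$ on $F$. For $t\in F$, put
$$\Lambda(t)=\{Sz_\nu(\sigma):\sigma\in\mathcal A\},$$
where $\nu$ is the number of operations completed by time $t$. All these objects are deterministic and independent of $x$. We cut off the shears in space in Step 6.

**Step 5: the trajectory.** Let $G_3$ be the event that $|W_t-W_{t_k}|_\infty\le\eta$ on $[t_k,t_k+2n\tau]$ for all $k$. By (11),
$$\mathbb P(G_3^c)\le2nJ^2e^{-J/(8n)} .$$
Let $G_4$ be the event that
$$\operatorname{dist}\big(x_i+W^i_{t_k},\,2\mathbb Z\pm c_{j(k)}\big)>2\eta\qquad\text{for all }k,i .$$
Since $t_k\ge1/J$, the law of $W^i_{t_k}$ modulo $2$ has density at most $C\sqrt J$. So $\mathbb P(G_4^c)\le CJ^{5/2}\eta=CJ^{-3/2}$. For large $J$, the event $G=G_1\cap G_2\cap G_3\cap G_4$ therefore has probability at least $1-2/J$.

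On $G$, the array $\sigma$ of Step 1 belongs to $\mathcal A$. We claim that, from the end of operation $\nu$ to the start of the next one (or to time $J$),
$$X_t=Sz_\nu(\sigma)+x+W_t-2\sum_{\mu\le\nu}\sigma_\mu e_{i(\mu)} . \tag{13}$$
Here $i(\mu)$ is the coordinate index of the pair $\mu$. The claim is clear for $\nu=0$. Assume it for $\nu-1$, and let $\nu=(k,i)$.

During the first shear, $X^i$ has no drift. By $G_3$, it stays within $\eta$ of $\xi^i_{t_k-}$ modulo $S$. By (12) and $G_4$,
$$|\xi^i_{t_k-}|\le3,\qquad \big||\xi^i_{t_k-}|-c_{j(k)}\big|>2\eta .$$
So $f_\nu(X^i_t)=\sigma_\nu$ throughout this shear, and the drift adds exactly $Sa_\nu\sigma_\nu e_{i'}$ to $X$.

During the second shear, $X^{i'}$ has no drift. By (12) and $G_3$, it stays within $3+\eta$ of $S(P_\nu+\sigma_\nu a_\nu)$. So $g_\nu(X^{i'}_t)=\sigma_\nu$ throughout, and the drift adds exactly $-2\sigma_\nu e_i$. This proves (13). Together with (12), it gives (ii).

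**Step 6: compact support.** On $G$, the whole trajectory lies in $K_R$, where $R=nJ^2N^2S+5$. Choose $\chi\in C_c^\infty(K_{3R})$ with $0\le\chi\le1$, $\chi=1$ on $K_{2R}$ and $|\nabla\chi|\le C/R$. Write each shear as $\Psi'(x_l)e_m$, where $l\ne m$ and $\Psi(0)=0$, and replace it by
$$\partial_l\big(\chi\Psi(x_l)\big)e_m-\partial_m\big(\chi\Psi(x_l)\big)e_l .$$
This field is divergence free and supported in $K_{3R}$. It is bounded by $C\|\Psi'\|_\infty\le CJ^9SN^2$. It agrees with the shear on $K_{2R}$, so the trajectory is unchanged on $G$. Since $N\le e^{CJ}$, property (i) holds with a suitable $C_0(n)$. ∎

## 6. Proof of Theorem 1(b)

For every $\varepsilon>0$ we construct an $\varepsilon$-carrier such that
$$\int\Phi(|\beta(x,t)|)\phi^2\,dx\le C_2\int|\nabla\phi|^2\,dx\qquad\text{for all }t\text{ and }\phi\in C_c^\infty(\mathbb R^n), \tag{14}$$
where $C_2$ depends only on $n$. This suffices. Lemma 5 then gives a bad drift satisfying (14), and applying the result to $C_2\Phi/k$ in place of $\Phi$ gives the constant $k$.

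**Step 1: sparse cubes are form bounded.** Let $\Lambda\subset100N\mathbb Z^n$ have at most $N$ points, and put $D=\Lambda+K_5$. For any $x$, all but at most one of these cubes are at distance at least $N$ from $x$. Since $n\ge3$,
$$\sup_x\int_D|x-y|^{2-n}\,dy\le C+CN\cdot N^{2-n}\le C .$$
By Schur's test, $\langle h,(-\Delta)^{-1}h\rangle\le C\|h\|_2^2$ for every $h$ supported in $D$. Hence $|\langle h,\phi\rangle|\le C\|h\|_2\|\nabla\phi\|_2$. Taking $h=\phi1_D$ gives
$$\int_D\phi^2\le C(n)\int|\nabla\phi|^2 . \tag{15}$$

**Step 2: the scales.** Put
$$r_\ell=\exp(-10C_02^\ell),\qquad L_\ell=\max\{2^\ell,L(r_\ell^{-2})\}.$$
Since $L$ is nondecreasing,
$$\int_{r_\ell^{-2}}^{r_{\ell+1}^{-2}}\frac{ds}{\Phi(s)}\le\frac{20C_0\,2^\ell}{L(r_\ell^{-2})}.$$
The hypothesis therefore gives
$$\sum_\ell\frac{2^\ell}{L_\ell}=\sum_\ell\min\Big\{1,\frac{2^\ell}{L(r_\ell^{-2})}\Big\}=\infty .$$
Call $\ell$ *usable* if $L_\ell\le4^\ell$. The other indices contribute a convergent sum, so
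$$\sum_{\ell\text{ usable}}\frac{2^\ell}{L_\ell}=\infty. \tag{16}$$

**Step 3: one stage.** Let $\ell$ be large and usable. Write $J=2^\ell$ and $r=r_\ell$, so that $J\le e^{C_0J}=r^{-1/10}$. Take $v,F,\Lambda,N$ from Lemma 6. For $0\le t\le Jr^2$ put
$$V=\frac{1}{H_0L_\ell r^2},\qquad s=\frac t{r^2},\qquad\gamma(t)=Vr^2\,|F\cap[0,s]|\,e_1,\qquad y=\frac{x-\gamma(t)}r,$$
and define the flow
$$\beta_\ell(x,t)=\begin{cases}V\displaystyle\sum_{z\in\Lambda(s)}H(y-z),&s\in F,\\[2mm] r^{-1}v(y,s),&s\notin F.\end{cases}$$
The total displacement $d_\ell=Vr^2|F|$ satisfies
$$\frac{2^\ell}{2H_0L_\ell}\le d_\ell\le1. \tag{17}$$

Let $X$ be the diffusion of $v$. For $s\in F$ we have $\beta_\ell=Ve_1=\gamma'$ wherever $y\in\Lambda(s)+K_4$. So, on the event in Lemma 6(ii), the path $\gamma(t)+rX_{t/r^2}$ is the diffusion of $\beta_\ell$ driven by the Brownian motion $rW_{t/r^2}$. We conclude:

> $(*)$ If the diffusion of $\beta_\ell$ starts at a point with $|x|_\infty\le r_\ell$, then with probability at least $1-2^{1-\ell}$ it ends in $d_\ell e_1+K_{r_\ell^{9/10}}$.

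We now check (14). If $s\in F$, then $|\beta_\ell|\le r^{-2}/L_\ell$, and therefore
$$\Phi(|\beta_\ell|)\le\frac{r^{-2}}{L_\ell}\,L(r^{-2})\le r^{-2}.$$
The support lies in $\gamma(t)+r(\Lambda(s)+K_5)$. So (14) follows by rescaling (15).

If $s\notin F$, then $|\beta_\ell|\le r^{-11/10}$. Since $\ell$ is usable,
$$\Phi(|\beta_\ell|)\le r^{-11/10}L_\ell\le r^{-11/10}J^2\le r^{-13/10}.$$
The support lies in $\gamma(t)+K_{r^{9/10}}$. By Hardy's inequality, the integral of $\phi^2$ over this cube is at most $Cr^{18/10}\int|\nabla\phi|^2$. So (14) holds again.

The same bounds, together with $n\ge3$, give
$$\|\beta_\ell\|_{L^2}^2\le CJr^2\big(r^{-4}Nr^n+r^{-11/5}r^{9n/10}\big)\le Cr^{4/5}. \tag{18}$$

**Step 4: concatenation.** Let $\ell_0$ be large. By (16) and (17), there is a finite set of usable indices $\ell\ge\ell_0$ with $d:=\sum d_\ell\in[2,3]$. Run the flows $\beta_\ell$ in decreasing order of $\ell$, translating each by the sum of the preceding displacements. The resulting flow $\beta$ satisfies (14) and is supported in $K_4$.

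If $\ell'<\ell$, then $r_\ell^{9/10}\le r_\ell^{1/2}\le r_{\ell'}$. So the final cube of each stage lies in the starting cube of the next. By $(*)$ and the Markov property, the diffusion started at $0$ ends in $de_1+K_{r_{\ell_0}^{9/10}}$ with probability at least
$$1-\sum_{\ell\ge\ell_0}2^{1-\ell}\ge\tfrac12 .$$
The total duration is at most $\sum_{\ell\ge\ell_0}2^\ell r_\ell^2$. By (18), $\|\beta\|_{L^2}^2\le C\sum_{\ell\ge\ell_0}r_\ell^{4/5}$. Both sums tend to $0$ as $\ell_0\to\infty$. Hence $\beta$ is an $\varepsilon$-carrier once $\ell_0$ is large enough. ∎

## References

Theorem numbers refer to the arXiv versions.

[AD] D. Albritton and H. Dong, *Regularity properties of passive scalars with rough divergence-free drifts*, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2107.12511.

[BS] P. Bella and M. Schäffner, *Local boundedness and Harnack inequality for solutions of linear non-uniformly elliptic equations*, Comm. Pure Appl. Math. 74 (2021); arXiv:1901.07958.

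[Ko] M. Kontovourkis, *On elliptic equations with low-regularity divergence-free drift terms and the steady-state Navier–Stokes equations in higher dimensions*, Ph.D. thesis, University of Minnesota, 2007.

[KV] D. Kinzebulatov and R. Vafadar, *On divergence-free (form-bounded type) drifts*, arXiv:2209.04537.

[NU] A. I. Nazarov and N. N. Ural'tseva, *The Harnack inequality and related properties for solutions to elliptic and parabolic equations with divergence-free lower-order coefficients*, St. Petersburg Math. J. 23 (2012); arXiv:1011.1888.

[XZ] X. Zhang, *Maximum principle for non-uniformly parabolic equations and applications*, arXiv:2012.05026.

[Z1] Q. S. Zhang, *A strong regularity result for parabolic equations*, Comm. Math. Phys. 244 (2004), 245–260.

[Z2] Q. S. Zhang, *Local estimates on two linear parabolic equations with singular coefficients*, Pacific J. Math. 223 (2006), 367–396; with addendum, arXiv:1905.13329.
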